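\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\def\R{\mathbb{R}}
\def\esse{\mathbb{S}}
\def\eps{\varepsilon}
\def\PP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cV{\mathcal{V}}
\def\mm{\mathfrak{m}}
\def\bw{\bar\omega}

\title[Sharp stability rates for Rossby--Haurwitz waves]{Sharp stability rates for the Rossby--Haurwitz waves of degree two on $\mathbb{S}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how far a solution of the Euler equation on $\esse^2$ can move from the orbit of a degree-2 Rossby--Haurwitz wave when it starts $\eps$-close in $L^2$. We prove that the known bound $\eps^{1/2}$ is optimal and characterize the waves that attain it. For the other waves we find the exact rate, except in two families, where we raise the exponent to $2/3$ and $4/5$.
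\end{abstract}

\maketitle

\section{Introduction}
We consider an ideal fluid on the unit sphere $\esse^2\subset\R^3$, whose vorticity solves
\begin{equation}\label{eq:euler}
\partial_t\omega+\nabla^\perp\psi\cdot\nabla\omega=0,\qquad \Delta\psi=\omega,\qquad \omega|_{t=0}=\omega_0 .
\end{equation}
All initial data below are smooth with mean zero, so the solution $\omega_t$ is smooth and global \cite{Taylor}. Let $R^\theta$ be the rotation of angle $\theta$ about $e_3$. The Rossby--Haurwitz (RH) waves of degree two are the solutions
\begin{equation}\label{eq:RH}
\omega^{RH}_t=\bw\circ R^{-\Omega t/3},\qquad \bw(x)=\Omega x_3+x^T\bar Qx,
\end{equation}
where $\bar Q$ is symmetric and traceless. We assume throughout that $\Omega\ne0$. The wave is zonal if $\bw$ depends only on $x_3$. We measure orbital stability by
\[
d(\omega)=\inf_{s\ge0}\|\omega-\omega_s^{RH}\|_2,\qquad
\mm(\eps)=\sup\big\{d(\omega_t):\ t\ge0,\ \|\omega_0-\bw\|_2\le\eps\big\}.
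\]
A perturbation by a harmonic of degree three shows that $\mm(\eps)\ge\eps$.

Qualitative stability is due to Constantin--Germain \cite{CG} for zonal waves and to Cao--Wang--Zuo \cite{CWZ} in general. Delgadino--Melzi \cite{DM} obtained $\mm(\eps)\lesssim\eps^{1/2}$ and asked whether this rate is sharp. They also gave a Lipschitz bound, modulo all rotations, for $\Omega=0$. The question of sharpness was raised on the square torus by Elgindi \cite{Elgindi}. Wang--Wang--Zhu \cite{WWZ}, who treat general flat tori, record it as open in all these settings.

In this article we answer the question on the sphere. For zonal waves the exponent $1/2$ is never the right one. Here and below, $\eps$ is small and the constants in $\lesssim$ and $\asymp$ depend only on $\bw$.

\begin{theorem}\label{thm:zonal}
Let $\bw=\Omega x_3+A(x_3^2-\frac13)$ with $\Omega\neq0$.
\begin{enumerate}
\item If $|\Omega|>2|A|$, then $\mm(\eps)\asymp\eps$.
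\item If $|\Omega|<2|A|$, then $\mm(\eps)\asymp\eps^{4/5}$.
\item If $|\Omega|=2|A|$, then $\eps|\log\eps|^{1/2}\lesssim\mm(\eps)\lesssim\eps^{4/5}$.
\end{enumerate}
\end{theorem}

Part (1) is the classical Arnold argument for monotone vorticity, see \cite{Arnold,CM}, and is included for completeness.

For non-zonal waves the rate is decided by reflection symmetry. A \emph{mirror} is a plane containing $e_3$ such that $\bw$ is invariant under reflection in it. A non-zonal wave has at most two mirrors. If we rotate a mirror to $\{x_2=0\}$, then
\[
\bw(x)=w(x_1,x_3)\quad\text{on }\esse^2
\]
for a unique quadratic polynomial $w$, which we view on the closed unit disc $\mathbb D$. We call the mirror \emph{regular} if $w$ has no critical point in $\mathbb D$. Otherwise the critical point $\xi_*$ is unique and non-degenerate. If $|\xi_*|<1$, the mirror is a \emph{saddle} or is \emph{extremal}, according to the nature of $\xi_*$. If $|\xi_*|=1$, it is a \emph{flat edge} when $w$ is constant on the line tangent to $\partial\mathbb D$ at $\xi_*$, and an \emph{edge} when it is not.

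\begin{theorem}\label{thm:main}
Let $\bw$ be a non-zonal wave \eqref{eq:RH} with $\Omega\ne0$. If it has no mirror, then $\mm(\eps)\asymp\eps$. Otherwise $\mm$ is given by the first line below that applies to one of its mirrors:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
\text{regular}&\mm(\eps)\asymp\eps^{1/2}\\
\text{flat edge}&\mm(\eps)\asymp\eps^{1/2}|\log\eps|^{-1/4}\\
\text{edge}&\mm(\eps)\asymp\eps^{6/11}\\
\text{saddle}&\mm(\eps)\asymp\eps^{2/3}|\log\eps|^{1/3}\\
\text{extremal}&\eps\le\mm(\eps)\lesssim\eps^{2/3}.
\end{array}
\]
In the first line, the lower bound is attained by data $\bw+\eps g$ with one fixed smooth function $g$. In the last line, for every $\vartheta<2$ and $\|\omega_0-\bw\|_2\le\eps$, we also have $d(\omega_t)\le C_\vartheta\eps$ for $t\le\eps^{-\vartheta}$.
\end{theorem}

Thus the rate $\eps^{1/2}$ is attained exactly by the non-zonal waves with a regular mirror. The exact rate remains undetermined in two cases, namely Theorem \ref{thm:zonal}(3) and the last line of Theorem \ref{thm:main}.

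Every line occurs for a pure harmonic. The mirror of $\Omega x_3+x_1x_3$ is regular, a flat edge or a saddle when $|\Omega|>1$, $|\Omega|=1$ or $|\Omega|<1$. The mirrors of $\Omega x_3+x_1^2-x_2^2$ are regular, edges or extremal when $|\Omega|>2$, $|\Omega|=2$ or $|\Omega|<2$.

The first example shows that the second assertion of \cite[Theorem 1.3]{DM} needs a correction. It claims a Lipschitz bound whenever the harmonics of order $\pm1$ are present. Its proof controls three coefficients $A,B,D$ and eliminates a fourth through $C^2=1-A^2-B^2-D^2$. If the wave has a mirror, then its own coefficient $C$ vanishes, and this gives only $|C|\lesssim\eps^{1/2}$.

Our upper bounds follow the Casimir strategy of Wirosoetisno--Shepherd \cite{WS}, in the quantitative form of \cite{Elgindi,DM}. In place of polynomials we use the Casimirs $\int(z-\omega)^{-3/2}$. They have a closed form on the first two shells, and we gain by letting $z$ approach a critical value of $\bw$. The lower bounds require the dynamics. For a regular mirror we use a monotone functional, in the manner of Grillakis--Shatah--Strauss \cite{GSS}. For the other mirrors, with one exceptional wave, a singular generalized eigenfunction of the linearized equation forces a drift inside the second shell. A link between the rate and changes in the topology of the streamlines was suggested by Drivas, as reported in \cite{Elgindi}. Here such changes turn out to improve on the rate $\eps^{1/2}$.

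Section \ref{sec:prelim} fixes the notation, recalls the conservation laws and proves two lemmas on Casimirs. Section \ref{sec:main} proves Theorems \ref{thm:zonal} and \ref{thm:main}.

\section{Notations and preliminaries}\label{sec:prelim}
Integrals are over $\esse^2$ unless stated otherwise, and $\|\cdot\|$ is the $L^2$ norm.

\subsection{Spherical harmonics}
Let $\cH^l$ be the eigenspace of $-\Delta$ with eigenvalue $l(l+1)$, and let $\PP_l,\PP_{\le l},\PP_{\ge l}$ be the associated orthogonal projections. The space $\cH^2$ consists of the functions $x^TQx$ with $Q$ symmetric and traceless.

We write $\{f,g\}=\nabla^\perp f\cdot\nabla g$, oriented so that $\{x_1,x_2\}=x_3$. The form $\int f\{g,h\}$ is totally antisymmetric. Each operator $\{\cdot,x_i\}$ generates rotations and so preserves every $\cH^l$. For $i=3$ it is the derivative in longitude. We will use that a non-constant affine function is uniformly distributed on $\esse^2$.

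\subsection{Known results for Euler}
The flow conserves the kinetic energy, the projection $\PP_1\omega$ and every Casimir $\int F(\omega)$, see \cite[Section 2.2]{DM}. Hence it conserves
\[
E(\omega)=\int\omega\,\cA\omega,\qquad \cA=\tfrac16+\Delta^{-1}.
\]
The operator $\cA$ vanishes on $\cH^2$, and $\frac1{12}\le\cA\le\frac16$ on the range of $\PP_{\ge3}$. This gives the bound of \cite{WS} and \cite[Lemma 2.1]{DM},
\begin{equation}\label{eq:high}
\|\PP_{\ge3}\omega_t\|^2\le2\|\PP_{\ge3}\omega_0\|^2 .
\end{equation}
The decreasing rearrangement $\omega^\#\in L^2(0,4\pi)$ is also conserved. We recall that $\|f^\#-g^\#\|\le\|f-g\|$.

\subsection{Casimir lemmas}
For $W=\Omega x_3+x^TQx$, with $Q$ symmetric and traceless, put $p=\Omega e_3$ and
\[
K_z(W)=\frac1{4\pi}\int(z-W)^{-3/2},\qquad \Lambda(\mu)=\mu+\tfrac14p^T(\mu-Q)^{-1}p,\qquad D(\mu)=\det(\mu-Q).
\]
We use principal branches, and $D^{1/2}=\prod_i(\mu-\lambda_i)^{1/2}$, where the $\lambda_i$ are the eigenvalues of $Q$. A bar marks the quantities associated with $\bw$.

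\begin{lemma}\label{lem:formula}
If $\operatorname{Im}z>0$, the equation $\Lambda(\mu)=z$ has exactly one root with $\operatorname{Im}\mu>0$. This root is simple, and
\begin{equation}\label{eq:formula}
K_z(W)=\frac{1}{\Lambda'(\mu)\,D(\mu)^{1/2}} .
\end{equation}
\end{lemma}

The right side depends on $Q$ only through $J=(Q_{33},(Q^2)_{33},\operatorname{tr}Q^2,\det Q)$, because
\begin{equation}\label{eq:DJ}
D=\mu^3-\tfrac12J_3\mu-J_4,\qquad \Lambda=\mu+\frac{\Omega^2}{4D}\big(\mu^2+J_1\mu+J_2-\tfrac12J_3\big).
\end{equation}
Conversely, the Casimirs recover $J$ without degeneracy.

\begin{lemma}\label{lem:coord}
If $\bar Q\ne0$, there is $\mathbf F\in C_c^\infty(\R;\R^4)$ such that, whenever $J$ is close to $\bar J$,
\[
\int\mathbf F(W)-\int\mathbf F(\bw)=J-\bar J+O(|J-\bar J|^2).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:formula}]
Write $\Lambda=\mu+\sum c_i/(\mu-\lambda_i)$, summing over the distinct poles, so that $c_i>0$. Clearing denominators in $\Lambda=z$ gives a monic polynomial with no real root. Hence the number of roots in the upper half-plane does not depend on $z$. For large imaginary $z$ the roots are $z+O(z^{-1})$ and $\lambda_i+c_i/z+O(z^{-2})$, so this number is one.

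By analytic continuation it suffices to prove \eqref{eq:formula} for large real $\mu$ and $z=\Lambda(\mu)$. Put $a=\frac12(\mu-Q)^{-1}p$. Then $\Lambda'(\mu)=1-|a|^2>0$, and on the sphere
\[
z-W=(x-a)^T(\mu-Q)(x-a).
\]
Parametrize the sphere by $x=a+r(e)e$ with $e\in\esse^2$. Here $r(\pm e)=k\mp a\cdot e$, where $k=((a\cdot e)^2+1-|a|^2)^{1/2}=x\cdot e$, and the area element is $r^2k^{-1}de$. The even part of $1/(rk)$ is $1/(1-|a|^2)$. Therefore
\[
\int(z-W)^{-3/2}=\frac1{1-|a|^2}\int\big(e^T(\mu-Q)e\big)^{-3/2}de .
\]
The last integral is three times the volume of the ellipsoid $\{x^T(\mu-Q)x\le1\}$, that is, $4\pi D^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coord}]
The Casimir $\int W^2$ is a non-constant affine function of $J_3$. By \eqref{eq:formula} and \eqref{eq:DJ}, each $K_z$ extends to an analytic function of $J$ near $\bar J$. It suffices to show that no vector $\dot J\ne0$ with $\dot J_3=0$ annihilates the differentials of all the $K_z$. Indeed, we can then build $\mathbf F$ from $\lambda^2$ and the real and imaginary parts of finitely many functions $(z-\lambda)^{-3/2}$, cut off for large $|\lambda|$.

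Suppose that $\dot J$ has these two properties. Denote derivatives along $\dot J$ at $\bar J$ by a dot, and put $R=\dot\Lambda/\Lambda'$. This is a rational function of $\mu$, and it is $O(\mu^{-2})$ at infinity. For large real $z$ we have $K_z=-\partial_z\int_{\mu(z)}^\infty D^{-1/2}$ and $\dot\mu=-R$. Since $\dot K_z=0$, the function $RD^{-1/2}+\frac12\dot J_4\int_\mu^\infty D^{-3/2}$ is constant. Differentiating it gives
\[
R'D-\tfrac12RD'=\tfrac12\dot J_4 .
\]
Suppose that $R$ has a pole of order $k$ at a point where $D$ vanishes to order $j\ge0$. Then the left side has exact order $j-k-1$ there. As $\bar Q\ne0$, we have $j\le2$, which forces $j=2$ and $k=1$. So $R$ has at most one pole, a simple one, and its decay implies $R=0$. Hence $\dot J_4=0$ and $\dot\Lambda=0$, and \eqref{eq:DJ} gives $\dot J=0$.
\end{proof}

\section{Stability rates of RH waves}\label{sec:main}
From now on $\|\omega_0-\bw\|\lesssim\eps$. Allowing a constant here does not affect any of the rates. For a smooth angle $\theta(t)$, to be chosen, we write
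\[
\omega=\omega_t\circ R^{\theta(t)}=W+h,\qquad W=\Omega x_3+\PP_2\omega .
\]

\begin{lemma}\label{lem:reduction}
If $\bar Q\neq0$, then for all times $\|h\|+\|W^\#-\bw^\#\|+|J-\bar J|\lesssim\eps$.
\end{lemma}
\begin{proof}
The bound on $h$ follows from \eqref{eq:high} and the conservation of $\PP_1\omega$. The second bound follows because $\omega^\#=\omega_0^\#$. Consequently $\int\mathbf F(W)-\int\mathbf F(\bw)=O(\eps)$. Lemma \ref{lem:coord} and continuity in time give the third.
\end{proof}

Since $\psi+\omega/6=-\Omega x_3/3+\cA h$, the equation in the moving frame is
\begin{equation}\label{eq:frame}
\partial_t\omega=\{\omega,G\},\qquad G=\cA h+\gamma x_3,\qquad \gamma=\dot\theta-\Omega/3 .
\end{equation}
Note that $G\perp\cH^2$. For a smooth function $\varphi$ we obtain
\begin{equation}\label{eq:weak}
\int\varphi\,\partial_t\omega=\int G\{\varphi,W\}+O\big(\eps(\eps+|\gamma|)\|\nabla\varphi\|_{5/2}\big).
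\end{equation}
Indeed, the remainder is $\int h\{\Delta^{-1}h+\gamma x_3,\varphi\}$ because $\int h\{h,\varphi\}=0$, and $\|\nabla\Delta^{-1}h\|_{10}\lesssim\|h\|$.

\subsection{Proof of Theorem \ref{thm:zonal}}
We take $\gamma=0$. In this case $d(\omega)=\|\omega-\bw\|$.

\subsubsection{Upper bounds}
If $|\Omega|>2|A|$, the derivative of $\bw$ in $x_3$ does not vanish. Hence there is $F$ with $F''\asymp1$ on $\R$ and $F'(\bw)=\pm x_3$. The quantity
\[
\mathcal B(\omega)=\int \big(F(\omega)-F(\bw)-F'(\bw)(\omega-\bw)\big)
\]
is conserved and comparable to $\|\omega-\bw\|^2$. This proves (1).

Otherwise write $\bw=\lambda_*+A(x_3-z_0)^2$, where $z_0=-\Omega/(2A)$ and $0<|z_0|\le1$. We may assume $A=1$, by rescaling time and, if $A<0$, using the symmetry $\omega\mapsto-\omega(x_1,-x_2,x_3)$. The zonal part of $\PP_2\omega$ is proportional to $J_1$. So Lemma \ref{lem:reduction} gives $\|\omega-\bw-\sigma\|\lesssim\eps$, where $\sigma\in\cH^2$ has mean zero on every parallel.

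Let $|z_0|<1$. As $z_0\ne0$, restriction to the parallel $x_3=z_0$ is injective on such functions $\sigma$. Hence $\sigma\le-c\|\sigma\|$ on a ball of fixed radius centred on this parallel. In the part of the ball where $(x_3-z_0)^2\le c\|\sigma\|/2$, we have $\bw+\sigma\le\lambda_*-c\|\sigma\|/2$. This part has area $\gtrsim\|\sigma\|^{1/2}$. Since $\|(\lambda_*-\omega)_+\|$ is conserved and initially $O(\eps)$, we conclude that $\|\sigma\|^{5/4}\lesssim\eps$.

Let $|z_0|=1$, so that $\bw=\lambda_*+y^2$ with $y=1-z_0x_3\in[0,2]$. Choose $F\in C^2$ with $F'(\lambda_*+\lambda)=\sqrt\lambda$ for $\lambda\in[\delta^2,4]$, and with $F''$ constant on the two remaining half-lines. Then $\frac14\le F''\le\frac1{2\delta}$. Also $F'(\bw)=y+e$, with $e$ zonal and $\|e\|\lesssim\delta^{3/2}$. The quantity $\mathcal B(\omega)+\int e(\omega-\bw)$ is conserved, and $\int e\sigma=0$. Therefore
\[
\|\omega-\bw\|^2\lesssim\eps^2/\delta+\eps\delta^{3/2},
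\]
and we take $\delta=\eps^{2/5}$.

\subsubsection{Lower bounds}
We test against an approximate solution of the adjoint linearized equation. For $T$ large and $0\le t\le T$, put
\[
U=\frac{x_3-z_0}{3},\qquad Y=x_3(x_1+ix_2),\qquad V=Ye^{iU(T-t)},\qquad\varphi=\frac{Y-V}{iU}.
\]
Then $\varphi(T)=0$, $\partial_t\varphi=V$ and $\{\varphi,\bw\}=6(Y-V)$. Moreover $|\nabla\varphi|\lesssim T\min(T,|U|^{-1})$, so that $\|\nabla\varphi\|\lesssim T^{3/2}$ and $\|\nabla\varphi\|_{5/2}\lesssim T^{8/5}$.

Let $\omega_0-\bw$ be the positive multiple of $\PP_{\ge3}\operatorname{Re}\varphi(0)$ with norm $\eps$. Write $\tilde\omega=\omega-\bw$. Since $6G=\tilde\omega+6\Delta^{-1}\tilde\omega$ is orthogonal to $Y$, \eqref{eq:weak} yields
\begin{equation}\label{eq:dual}
\frac d{dt}\int\tilde\omega\varphi=-6\int\tilde\omega\,\Delta^{-1}V+O\big(\eps\,\mm(\eps)T^{3/2}+\eps^2T^{8/5}\big).
\end{equation}

We claim that $\|\Delta^{-1}V\|\lesssim(1+T-t)^{-3/2}$. Let $\kappa=(T-t)/3\ge1$, and let $H$ solve $H''=x_3e^{i\kappa x_3}$ with $H(\pm1)=0$. This function differs from $-e^{i\kappa x_3}(x_3\kappa^{-2}+2i\kappa^{-3})$ by an affine function of size $O(\kappa^{-2})$. Hence
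\[
|H|\lesssim\min\big(\kappa^{-2},\kappa^{-1}(1-x_3^2)\big)\le\kappa^{-3/2}(1-x_3^2)^{1/2}.
\]
The claim follows from the identity $\Delta\big[(x_1+ix_2)H/(1-x_3^2)\big]=(x_1+ix_2)H''$.

Integrating \eqref{eq:dual} over $[0,T]$, we get
\[
\eps\|\PP_{\ge3}\operatorname{Re}\varphi(0)\|\lesssim\mm(\eps)(1+\eps T^{5/2})+\eps^2T^{13/5}.
\]
Now $|\varphi(0)|=2|Y\sin(UT/2)/U|$, $\|\operatorname{Re}\varphi\|^2=\frac12\|\varphi\|^2$ and $\|\PP_{\le2}\varphi\|\lesssim\|\varphi\|_1$. If $|z_0|<1$, then $\|\varphi(0)\|^2\asymp T$ and $\|\varphi(0)\|_1\lesssim\log T$, and the choice $T=\eps^{-2/5}$ proves (2). If $|z_0|=1$, then $\|\varphi(0)\|^2\asymp\log T$ and $\|\varphi(0)\|_1\lesssim1$, and the choice $T=\eps^{-1/3}$ proves (3). \qed

\subsection{Proof of Theorem \ref{thm:main}}
We first show that each mirror leaves one coefficient of $W$ that may be larger than $\eps$. We then bound this coefficient from above and from below.

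\subsubsection{Reduction of the degrees of freedom}
After a rotation about $e_3$, a non-zonal wave falls in one of two cases.

\emph{Case I: $\bar Q_{13}\ne0=\bar Q_{23}$.} A mirror must contain $\bar Qe_3$. So the only candidate is $\{x_2=0\}$, and it is a mirror exactly when $\bar Q_{12}=0$. We set $Z=x_2x_3$ and, if there is a mirror, $Y=x_1x_2$.

\emph{Case II: $\bar Q$ is diagonal and $\bar Q_{11}\ne\bar Q_{22}$.} The mirrors are $\{x_2=0\}$ and $\{x_1=0\}$, and a rotation by $\pi/2$ exchanges their roles. We set $Z=x_1x_2$, $Y=x_2x_3$ and $Y'=x_1x_3$.

In both cases $\int Z\{\bw,x_3\}\ne0$, so the slice $\{W-\bw\perp Z\}$ is transversal to the orbit. On this slice we write
\[
W=\bw+\sigma+\zeta,\qquad \sigma=sY+s'Y',\qquad\zeta\in\cV,
\]
where $\cV$ is the orthogonal complement of $Z,Y,Y'$ in $\cH^2$. Terms that belong to an absent mirror are omitted. We call a function \emph{symmetric} if it is even with respect to every mirror. If there is a mirror, $\cV$ consists of the symmetric elements of $\cH^2$, and $\sigma$ is orthogonal to every symmetric function.

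\begin{lemma}\label{lem:slice}
The angle $\theta(t)$ can be chosen so that $W$ stays on the slice and
\begin{equation}\label{eq:slice}
\|\zeta\|+\|\sigma\|^2+|\gamma|+\|\partial_tW\|\lesssim\eps,\qquad \|W-\bw\|\lesssim d(\omega)\lesssim\|\sigma\|+\eps .
\end{equation}
If $\{x_2=0\}$ is a mirror, there are functions $F_\tau\in C_c^\infty(\R)$, linear in $\tau\in\cV$, with $\PP_2F_\tau'(\bw)=\tau$. There is also $F\in C_c^\infty(\R)$ with
\begin{equation}\label{eq:F}
\int F(W)=\int F(\bw)+s^2+O(\|\zeta\|^2+\|\sigma\|^4),\qquad\PP_2F'(\bw)=0,\qquad\int F''(\bw)\sigma^2=2s^2 .
\end{equation}
\end{lemma}
\begin{proof}
Put
\[
B=Q_{13}^2+Q_{23}^2,\qquad M=Q_{11}Q_{22}-Q_{12}^2,\qquad T=Q_{22}Q_{13}^2+Q_{11}Q_{23}^2-2Q_{12}Q_{13}Q_{23}.
\]
Then $J_2=J_1^2+B$, $J_3=2(J_2-M)$ and $J_4=J_1M-T$, so $J$ determines $(Q_{33},B,M,T)$ smoothly.

In Case I the slice is $Q_{23}=0$. We solve successively for $Q_{13}$, for $Q_{22}=T/B$, for $Q_{11}$ from the trace, and for $Q_{12}^2$. In Case II the slice is $Q_{12}=0$. There $Q_{11}$ and $Q_{22}$ are the simple roots of $\lambda^2+Q_{33}\lambda+M$, and $(B,T)$ is an invertible linear function of $(Q_{13}^2,Q_{23}^2)$. In both cases $(\zeta,s^2,s'^2)\mapsto J$ is a local diffeomorphism.

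Transversality defines a smooth $\theta(t)$ as long as $W$ is near the orbit. Lemma \ref{lem:reduction} then gives $\|\zeta\|+\|\sigma\|^2\lesssim\eps$, so this persists for all time. Transversality also gives the comparison with $d$. Taking $\varphi=Z$ in \eqref{eq:weak} gives $|\gamma|\lesssim\eps$, and taking $\varphi\in\cH^2$ gives $\|\partial_tW\|\lesssim\eps$.

By Lemma \ref{lem:coord}, any linear function of $(\zeta,s^2,s'^2)$ is a Casimir of $W$, up to a constant and an error $O(\|\zeta\|^2+\|\sigma\|^4)$. We apply this to $\int\tau\zeta$ and to $s^2$, and compare Taylor coefficients.
\end{proof}

Lemma \ref{lem:slice} proves the theorem for waves with no mirror, and gives $\mm(\eps)\lesssim\eps^{1/2}$ in general. From now on $\{x_2=0\}$ is a mirror. We write $\xi=(x_1,x_3)$ and $Y=x_2\ell(\xi)$. For functions of $\xi$,
\begin{equation}\label{eq:X}
\{\bw,\phi\}=x_2\,X\phi,\qquad X=\partial_3w\,\partial_1-\partial_1w\,\partial_3 .
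\end{equation}

A critical point $\xi_*$ of $w$ is non-degenerate. Otherwise $\bw$ would be a function of one linear form, hence zonal because $\Omega\neq0$. We set $\lambda_*=w(\xi_*)$.

We also have $\ell(\xi_*)\ne0$. In Case I, the equations $x_1=\partial_1w=0$ force $\xi=0$, where $\partial_3w=\Omega$. In Case II, with $\alpha_i=\bar Q_{ii}-\bar Q_{33}$,
\begin{equation}\label{eq:caseII}
w=\Omega x_3-\alpha_2x_3^2+(\alpha_1-\alpha_2)x_1^2+\text{const},\qquad\xi_*=\big(0,\Omega/(2\alpha_2)\big).
\end{equation}

\subsubsection{Upper bounds for non-regular mirrors}
We show that $|s|$ is bounded by the rate attached to its own mirror. The same then holds for $s'$, and \eqref{eq:slice} gives all the upper bounds on $\mm$.

\textbf{Step 1: expansion of $K_z$.} Let $Q'$ be the block of $Q$ with indices $1,3$, and put $P=\bar Q_{22}-\bar Q'$. Viewing $p$ as a vector in the $\xi$-plane, we have $w=\bar Q_{22}+p\cdot\xi-\xi^TP\xi$. So $P$ is invertible, $\xi_*=\frac12P^{-1}p$, and $\bar\lambda_2=\bar Q_{22}$ is a simple eigenvalue of $\bar Q$. The function $\bar\Lambda$ is regular at $\bar\lambda_2$, where
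\[
\bar\Lambda=\lambda_*,\qquad\bar\Lambda'=1-|\xi_*|^2,\qquad\bar\Lambda''=\frac{2\,\xi_*^\perp\cdot P\xi_*^\perp}{\det P},\qquad\bar\Lambda'''=-6|P^{-1}\xi_*|^2 .
\]
Thus $\bar\Lambda(\bar\lambda_2+\nu)=\lambda_*+c\nu^n+O(\nu^{n+1})$ with $c\neq0$. Here $n=1$ and $c>0$ if $|\xi_*|<1$, $n=2$ for an edge, and $n=3$ and $c<0$ for a flat edge. In each case there is $\nu_0$ with $\operatorname{Im}\nu_0>0$ and $c\nu_0^n=i|c|$.

Let $\lambda_2$ be the eigenvalue of $Q$ near $\bar\lambda_2$, and let $b$ be the residue of $\Lambda$ there. The eigenvector with $x_2$-component $1$ has $\xi$-component $\frac s2(\lambda_2-Q')^{-1}\nabla\ell$. Hence
\[
b=\tfrac14s^2\big(\ell(\xi_*)^2+o(1)\big)\asymp s^2 .
\]
By \eqref{eq:DJ}, the functions $\lambda_2$, $\Lambda-b/(\mu-\lambda_2)$ and $D/(\mu-\lambda_2)$ are analytic in $(\mu,J)$ near $(\bar\lambda_2,\bar J)$. So they differ from their barred versions by $O(\eps)$.

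For small $\rho>0$ put $\delta=|c|\rho^n$, $z=\lambda_*+i\delta$ and $\hat b=b\rho^{-n-1}$. For $\nu$ near $\nu_0$,
\[
\rho^{-n}\big(\Lambda(\lambda_2+\rho\nu)-z\big)=\rho^{-n}\big(\bar\Lambda(\bar\lambda_2+\rho\nu)-z\big)+\hat b/\nu+O(\eps\rho^{-n}).
\]
The first term on the right is $c(\nu^n-\nu_0^n)+O(\rho)$. If $\hat b$ and $\eps\rho^{-n}$ are small, there is a simple zero near $\nu_0$, and it gives the root of Lemma \ref{lem:formula}. To leading order, the term $\hat b/\nu$ moves this zero by $-\hat b/(nc\nu_0^n)$. Now \eqref{eq:formula} gives
\begin{equation}\label{eq:Kexp}
|K_z(\bw)|\asymp\delta^{\frac1{2n}-1},\qquad\frac{K_z(W)}{K_z(\bw)}=1+\frac{n+\frac12}{nc\nu_0^{n+1}}\,\hat b+O\big(\hat b^2+\hat b\rho+\eps\rho^{-n}\big).
\end{equation}
Consequently, if $\rho$, $\hat b$ and $\eps\rho/s^2$ are small enough, then
\begin{equation}\label{eq:Klow}
|K_z(W)-K_z(\bw)|\gtrsim s^2\delta^{-2-\frac1{2n}} .
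\end{equation}

\textbf{Step 2: the area near the critical level.} We claim that
\begin{equation}\label{eq:area}
|\{|\bw-\lambda_*|<\delta\}|\lesssim L\,\delta^{\frac{n+1}{2n}},
\end{equation}
where $L=|\log\delta|$ for a saddle and $L=1$ otherwise. This is clear for an extremal mirror. In general, the left side is at most $2\delta|\int(z-\bw)^{-1}|$, and $\int(z-\bw)^{-1}$ is a constant multiple of $\int_0^\infty K_{z+it}(\bw)t^{-1/2}dt$. The claim follows from \eqref{eq:Kexp} for small $t$, and from $|K_{z+it}|\le t^{-3/2}$ otherwise.

\textbf{Step 3: comparison.} Put $e=W^\#-\bw^\#$, so that $\|e\|\lesssim\eps$. By Taylor's formula,
\[
|K_z(W)-K_z(\bw)|\lesssim\int_0^{4\pi}|z-\bw^\#|^{-5/2}|e|+\eps^2\delta^{-7/2}.
\]
Let $\varpi_\delta=\min(y,1/y)^{1/2}$, where $y=|\bw^\#-\lambda_*|/\delta$. Summing \eqref{eq:area} over dyadic scales gives $\int_0^{4\pi}|z-\bw^\#|^{-5}\varpi_\delta^{-1}\lesssim L\delta^{-5+(n+1)/(2n)}$. So Cauchy--Schwarz and \eqref{eq:Klow} yield
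\begin{equation}\label{eq:upper}
s^2\lesssim\delta^{\frac{3-n}{4n}}\Big(L\int_0^{4\pi}\varpi_\delta e^2\Big)^{1/2}+\eps^2\delta^{\frac{1-3n}{2n}} .
\end{equation}

If $n\le2$, we may assume $|s|\ge\eps^{2/3}$. Choose $\rho$ so that $\hat b$ is a small fixed constant. Then $\delta\asymp|s|^{2n/(n+1)}$, and \eqref{eq:Klow} applies. Since $\varpi_\delta\le1$, we obtain $|s|^{3/2}\lesssim L^{1/2}\eps$ for $n=1$, and $|s|^{11/6}\lesssim\eps$ for $n=2$.

If $n=3$, we may assume $s^2\ge\eps/|\log\eps|$. Then \eqref{eq:upper} holds for every $\delta\in[|s|,|s|^{1/2}]$, and its last term is $o(s^2)$. Hence $s^4\lesssim\int_0^{4\pi}\varpi_\delta e^2$ on this range. We integrate against $d\delta/\delta$ and use $\int_0^\infty\varpi_\delta\,d\delta/\delta\le4$. This gives $s^4|\log|s||\lesssim\eps^2$, as required.

\subsubsection{The lower bound for a regular mirror}
The following lemma is used here and in the next subsection.

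\begin{lemma}\label{lem:profile}
Let $\Phi\in L^2$ have mean zero and satisfy $\PP_2\Phi=0$. Assume that $\{\bw,\Phi\}$ equals $0$ or $Y$ in the sense of distributions. Put $h_*=\eps\cA^{-1}\PP_{\ge3}\Phi$ and $k=h-h_*$. If $\PP_1\omega_0=\Omega x_3$, then
\[
\tfrac1{12}\|k\|^2\le E(h(0))-E(h_*)-2\eps\int\Phi k,\qquad\|G-\eps\Phi\|\lesssim\|k\|+\eps^{3/2}.
\]
\end{lemma}
\begin{proof}
Since $E(h)$ is conserved, the right side of the first inequality equals $E(k)$.

For the second, note that $\int\Phi\{x_i,\bw\}=\int x_i\{\bw,\Phi\}=0$ and $\{x_i,\bw\}\in\Omega\{x_i,x_3\}+\cH^2$. Hence $\Phi\perp x_1,x_2$, and $G-\eps\Phi=\cA k+\gamma'x_3$ for some number $\gamma'$. Likewise $\int\Phi\{Z,\bw\}=0$. So \eqref{eq:weak} with $\varphi=Z$ gives $|\gamma'|\lesssim\|k\|+\eps\|W-\bw\|+\eps^2$.
\end{proof}

Let the mirror be regular. We first find a smooth $\phi$ with $\{\bw,\phi\}=Y$. The field $X$ is affine, so $X(\mathbb D)$ is a compact convex set that omits $0$. Hence $v\cdot X>0$ near $\mathbb D$ for some constant vector $v$. Outside $\mathbb D$ we interpolate between $X$ and $v$, keeping this inequality. Every trajectory then crosses the line $v\cdot\xi=0$ exactly once, and transversally. Integrating $\ell$ from this line solves $X\phi=\ell$, which suffices by \eqref{eq:X}.

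Take $F$ from \eqref{eq:F}, let $\Phi$ be $F'(\bw)$ minus its mean, and set
\[
\omega_0=\bw+h_*+N\eps Y .
\]
Here $N$ is a large fixed number and $\eps\le N^{-2}$. The bounds on $h$ and $J$ in Lemma \ref{lem:reduction} use only $\|h(0)\|+|J(0)-\bar J|\lesssim\eps$. Since $|J(0)-\bar J|\lesssim N^2\eps^2\le\eps$, the constants in Lemmas \ref{lem:slice} and \ref{lem:profile} do not depend on $N$.

We have $F'(W)=F'(\bw)+F''(\bw)\sigma+O(\eps)$, and $\int F''(\bw)\sigma h_*=0$ by symmetry. Therefore
\[
\int F(\omega)=\int F(W)+\int F'(W)h+O(\eps^2)=\text{const}+s^2+\int\Phi k+O(\eps^{1/2}\|k\|+\eps^2).
\]
The left side is conserved, and $k(0)=0$. Lemma \ref{lem:profile} and Young's inequality now give
\[
\tfrac1{24}\|k\|^2\le2\eps(s^2-N^2\eps^2)+C\eps^3 .
\]
For large $N$, continuity then implies $s\ge N\eps/2$ and $\|k\|\lesssim\eps^{1/2}s$ at all times.

Next we take $\varphi=\phi$ in \eqref{eq:weak}. We have $\int G\{\phi,\bw\}=-\int GY=0$ and $\int\Phi\{\phi,\sigma\}=\int F''(\bw)Y\sigma=2s$. Hence
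\[
\frac d{dt}\int\omega\phi\ge\eps s\big(2-C\eps^{-1/2}\|\sigma\|\big)-C\eps^2 .
\]
Suppose that $\|\sigma\|\le\eps^{1/2}/C$ for all time. Then the right side is at least $(N/2-C)\eps^2>0$. This is impossible, because $\int\omega\phi$ is bounded. By \eqref{eq:slice}, $\sup_td(\omega_t)\gtrsim\eps^{1/2}$. As $\omega_0-\bw$ is $\eps$ times a fixed smooth function, both assertions about regular mirrors are proved.

\subsubsection{Lower bounds for flat edges, edges and saddles}\label{sec:drift}
We may now assume that no mirror is regular. In Case II, \eqref{eq:caseII} shows that this means $2|\alpha_i|\ge|\Omega|$ for $i=1,2$. Label the mirrors so that $|\alpha_1|\ge|\alpha_2|$. Then $\alpha_1(\alpha_1-\alpha_2)>0$, so $\{x_1=0\}$ is extremal unless
\begin{equation}\label{eq:double}
\alpha_1=-\alpha_2=\pm\Omega/2 .
\end{equation}
We postpone this wave to Section \ref{sec:double}. Until then, the second mirror is absent or extremal.

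\begin{lemma}\label{lem:drift}
Let $\phi_0\in L^2$ be even in $x_2$, and let $\kappa\ne0$. Let $S\le\eta=\eta(S)\to0$ as $S\to0$, and put $\eps=\eta S$. Suppose that along every solution with $\|\omega_0-\bw\|\lesssim\eps$, and as long as $\|W-\bw\|\le S$, there is a smooth function $\varphi(t,x)$ that satisfies, uniformly,
\begin{equation}\label{eq:test}
\begin{gathered}
\|\varphi-\phi_0\|=o(1),\qquad\|\nabla\varphi\|_{5/2}\lesssim1/S,\\
\|\varphi-\phi_0\|_1+\|\{W,\varphi\}-\kappa x_2\|+\|\partial_t\varphi\|\lesssim\eta .
\end{gathered}
\end{equation}
Then $\mm(C\eps)\gtrsim S$.
\end{lemma}
\begin{proof}
Applying \eqref{eq:test} to the wave itself gives $\{\bw,\phi_0\}=\kappa x_2$. The operator $X$ is invertible on the affine functions that vanish at $\xi_*$. So there is an affine function $\phi_1(\xi)$ with $X\phi_1=\ell-\ell(\xi_*)$, and $\Phi=\kappa^{-1}\ell(\xi_*)\phi_0+\phi_1$ solves $\{\bw,\Phi\}=Y$. By parity, $\PP_2\Phi\in\cV+\R Y'$.

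If there is a second mirror, $\bw$ has a non-degenerate extremum at a point where $x_2=0$ and $Y'\ne0$. Take a bump function of $\bw$ near this point and extend it by zero. It commutes with $\bw$, is even in $x_2$, and is not orthogonal to $Y'$. By adding to $\Phi$ a multiple of this bump, a function $F_\tau'(\bw)$ and a constant, we can meet the hypotheses of Lemma \ref{lem:profile}. We modify $\varphi$ in the same way as $\phi_0$. The added functions are smooth and $S\le\eta$, so \eqref{eq:test} holds with $\Phi,Y$ in place of $\phi_0,\kappa x_2$.

Take $\omega_0=\bw+h_0$, where $h_0=\PP_{\ge3}h_0$ is smooth and $\|h_0-h_*\|=o(\eps)$. Recall that $G\perp Y$ and $\partial_tW\perp\Phi$. While $\|W-\bw\|\le S$, \eqref{eq:weak} gives
\[
\frac d{dt}\int h\varphi=-\int G\big(\{W,\varphi\}-Y\big)+\int h\,\partial_t\varphi-\int(\varphi-\Phi)\partial_tW+O(\eps^2/S)=O(\eps\eta).
\]
Hence $|\int\Phi k|\lesssim\eps(\eta t+o(1))$, and Lemma \ref{lem:profile} gives $\|G-\eps\Phi\|\lesssim\eps(\sqrt{\eta t}+o(1))$. Since $\int\Phi\{Y,\bw\}=\|Y\|^2$, testing \eqref{eq:weak} with $Y$ yields
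\[
\dot s=\eps\big(1+O(\sqrt{\eta t})+o(1)\big).
\]
So for a small constant $c$, either $\|W-\bw\|$ reaches $S$ before time $c/\eta$, or $s\ge cS/2$ at that time.
\end{proof}

It remains to construct the test functions. If $w$ is indefinite, we write $w=\lambda_*+uv$ with real affine functions $u,v$. Then $Xu=\kappa u$ and $Xv=-\kappa v$ for some $\kappa\ne0$, and we take $\phi_0=\log|u|$.

If $|\xi_*|=1$, let $x_*$ be the point of the sphere over $\xi_*$. Then $\sigma(x_*)=0$, and on the sphere
\begin{equation}\label{eq:edge}
|x_2|\le|x-x_*|\lesssim|\xi-\xi_*|^{1/2},\qquad|\{|\xi-\xi_*|<\delta\}|\asymp\delta^{3/2}.
\end{equation}

\textbf{Flat edge.} We can take $u\ge0$ on $\mathbb D$, vanishing on the tangent line. Then $u\asymp|x-x_*|^2$ on the sphere. For $\varphi=\frac12\log(u^2+S^2)$ we have
\[
|\nabla\varphi|\lesssim(u+S)^{-1/2},\qquad|\{W,\varphi\}-\kappa x_2|\lesssim S(u+S)^{-1/2},\qquad\|\varphi-\phi_0\|_1+\|\varphi-\phi_0\|^2\lesssim S .
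\]
So \eqref{eq:test} holds with $\eta=S|\log S|^{1/2}$, and $S\asymp\eps^{1/2}|\log\eps|^{-1/4}$.

\textbf{Edge with $w$ definite.} Write $w=\lambda_*\pm|u|^2$, where $u$ is a complex-valued affine function that maps $\mathbb D$ into the closed upper half-plane. Then $Xu=i\kappa u$ for some real $\kappa\ne0$. Take
\begin{equation}\label{eq:arg}
\phi_0=\arg u,\qquad\varphi=\chi(|u|/\delta)\arg u,\qquad S=\delta^{3/2},
\end{equation}
where $\chi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Then $|\nabla\varphi|\lesssim(|u|+\delta)^{-1}$. Also $\{\bw,\varphi\}-\kappa x_2$ is $O(\delta^{1/2})$ and supported in $\{|u|\le2\delta\}$. By \eqref{eq:edge}, $\|\nabla\varphi\|\lesssim\delta^{-1/4}$, and \eqref{eq:test} holds with $\eta=\delta^{5/4}$. Thus $S=\eps^{6/11}$.

\textbf{A test function that follows the separatrix.} In the two remaining cases we use
\[
\varphi=\tfrac12\log(V/r^2),\qquad V=u^4+(W-\lambda_*)^2+\delta^4,\qquad r^2=u^2+v^2+\delta^2 .
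\]
Assume that $|W-\bw|\lesssim\beta$, where $\beta$ is a function with $\delta^2\le\beta\le\delta^{3/2}r^{1/2}$. Put $y=|u|r/\beta$ and $\Gamma=\|\nabla u\|_\infty+\|\nabla v\|_\infty$.

We have $V-u^2r^2=O(|u|r\beta+\beta^2)$. So $V=u^2r^2(1+O(1/y))$ where $y$ exceeds a large constant $C_0$. Where $y\le C_0$, we have $|u|\lesssim\beta/r$, and hence $|u|^3/V\lesssim\beta^3r^{-3}\delta^{-4}\le1/r$. In both regions it follows that
\[
\frac{|u|^3}V\lesssim\frac1r,\qquad\Big|\frac{u^4}V-\frac{u^2}{r^2}\Big|\lesssim\frac\beta{r^2},\qquad V^{-1/2}\lesssim\frac{\delta^{-2}}{1+y}.
\]
Now $\{W,u\}=\kappa x_2u+O(\Gamma S)$ and $\{W,v\}=-\kappa x_2v+O(\Gamma S)$. Therefore
\[
\{W,\varphi\}=\kappa x_2\Big(1+\frac{2u^4}V-\frac{2u^2+\delta^2}{r^2}\Big)+O(\Gamma S/r),
\]
and we obtain
\begin{equation}\label{eq:hyp}
|\{W,\varphi\}-\kappa x_2|\lesssim\frac{|x_2|\beta}{r^2}+\frac{\Gamma S}r,\qquad|\nabla\varphi|+\frac{|\partial_t\varphi|}\eps\lesssim\frac\Gamma\delta+\frac{\delta^{-2}}{1+y}.
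\end{equation}
In both applications $\delta$ is a power of $S$, we have $\Gamma\le1/S$, and we will check that
\begin{equation}\label{eq:y}
|\{y\le\lambda\}|\lesssim\lambda S|\log S|\qquad\text{for all }\lambda>0 .
\end{equation}
The difference $\varphi-\log|u|$ is $O(1/y)$ where $y\ge C_0$, and $O(|\log S|+|\log y|)$ elsewhere. By \eqref{eq:y}, it is $O(S|\log S|^2)$ in $L^1$ and $o(1)$ in $L^2$.

\textbf{Edge with $w$ indefinite.} Take $S=\delta^{3/2}$, $\eta=\delta^{5/4}$ and $\beta=Sr^{1/2}$. This $\beta$ is admissible by \eqref{eq:edge}, because $\sigma(x_*)=0$ and $\eps\le\delta^2$.

The line $u=0$ is transversal to $\partial\mathbb D$, so $(u,x_2)$ are coordinates near $x_*$. There $y\gtrsim|u|(|x_2|+\delta^{1/2})/S$, while $y\gtrsim|u|/S$ away from $x_*$. This proves \eqref{eq:y}. By \eqref{eq:edge}, the first bound in \eqref{eq:hyp} is $O(S/r)$, whose $L^2$ norm is $O(\eta)$. The second has $L^{5/2}$ norm $\lesssim\delta^{-2}(S|\log S|)^{2/5}\le1/S$. So \eqref{eq:test} holds, and again $S=\eps^{6/11}$.

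\textbf{Saddle.} Take $\beta=\delta^2=S$, and let $N$ be an integer with $2^N\asymp S^{-1/10}$. For $1\le j\le N$, apply the construction to the factorization $(u_j,v_j)=(2^ju,2^{-j}v)$, obtaining $\varphi_j$, $r_j$ and $y_j$. Set
\[
\varphi=\frac1N\sum_{j=1}^N(\varphi_j-j\log2),\qquad\eta=(S/|\log S|)^{1/2}.
\]
Near the two points over $\xi_*$, area is comparable to $du_j\,dv_j$, and $y_j\gtrsim|u_j|(|v_j|+\delta)/S$. Elsewhere $r_j\gtrsim2^{-j}$ and $y_j\gtrsim|u|/S$. So \eqref{eq:y} holds uniformly in $j$.

The second bound in \eqref{eq:hyp} is $O(1/S)$. In the first, the term $2^jS/r_j$ is $O(S^{4/5})$ in $L^2$, and so is $S/r_j^2$ away from $\xi_*$. For the remaining part, let $i\le j$. Then
\[
\iint\frac{S^2\,du\,dv}{r_i^2r_j^2}\le\iint\frac{S^2\,du\,dv}{(4^{-i}v^2+S)(4^ju^2+S)}=\pi^2S\,2^{i-j}.
\]
Hence $\|\{W,\varphi\}-\kappa x_2\|^2\lesssim S/N$, and \eqref{eq:test} holds. Here $\eps=S^{3/2}|\log S|^{-1/2}$, that is, $S\asymp\eps^{2/3}|\log\eps|^{1/3}$.

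\subsubsection{The wave with two edges}\label{sec:double}
For the wave \eqref{eq:double} there is no bump function to remove the $Y'$ component of $\Phi$. Instead we run the argument for a regular mirror around a nearby steady state of \eqref{eq:frame}.

Label the mirrors so that $\alpha_2>0$. Then $\bw=\lambda_*-r^2$, where now $r=|u|$ with $u$ as in \eqref{eq:arg}. Moreover $|Y|\lesssim r^{1/2}$ and $|Y'|\lesssim r$. Fix a small $a>0$, and put
\[
S=\delta^{3/2},\qquad\eta=\delta^{5/4},\qquad\eps=a\delta^{11/4}.
\]
Implicit constants are independent of $a$, and $o(\cdot)$ refers to $\delta\to0$ with $a$ fixed.

\textbf{Step 1: the steady state.} Let $\chi_0$ be smooth and nondecreasing. We require that it vanish on $(-\infty,-2]$, be constant on $[2,\infty)$, and satisfy $\chi_0'=1$ on $[-1,1]$. Let $\tilde F$ be the function \eqref{eq:F} for the mirror $\{x_1=0\}$. Define
\[
f_0(\lambda)=a\delta^2\chi_0\big((\lambda-\lambda_*)/\delta^2\big),\qquad f=f_0-\eps\tilde F'+F_\tau' .
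\]
On symmetric $h\in\PP_{\ge3}L^2$ and $\tau\in\cV$, consider the map
\[
(h,\tau)\mapsto\big(\cA^{-1}\PP_{\ge3}f(\bw+h),\ \tau-\PP_2f(\bw+h)\big).
\]
Its Lipschitz constant in $h$ is $O(a+\|\tau\|)$. In $\tau$, the constant is $O(1)$ for the first component and $O(\|h\|)$ for the second. So the map is a contraction near the origin for a norm $\|h\|+C\|\tau\|$. It moves the origin by $O(\eps)$, and therefore has a fixed point $(h_*,\tau)=O(\eps)$.

The function $\omega_*=\bw+h_*$ satisfies
\[
\omega_*-6f(\omega_*)=\bw-6\Delta^{-1}h_*-6\PP_{\le1}f(\omega_*).
\]
By symmetry, the last term is an affine function of $x_3$, and it has size $O(\eps)$. Elliptic regularity shows that $\omega_*$ is smooth and that
\begin{equation}\label{eq:steady}
\|h_*\|_\infty\lesssim a\delta^2,\qquad(1-6f'(\omega_*))\nabla\omega_*=\nabla\bw+O(\delta^2).
\end{equation}
Hence $f_0(\omega_*)$ is supported in $\{r\le2\delta\}$, and $f_0'(\omega_*)=a$ on $\{r\le\delta/2\}$. It follows that $\|\tau\|\lesssim\|f_0(\omega_*)\|_1+\eps^2=o(\eps)$, and that
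\begin{equation}\label{eq:fY}
\int f'(\omega_*)Y^2\asymp a\eta^2,\qquad\|f'(\omega_*)Y\|\lesssim a\eta,\qquad\|f'(\omega_*)Y'\|\lesssim a\delta^{7/4}.
\end{equation}

\textbf{Step 2: the solution stays in a cone.} Take $\omega_0=\omega_*+\eps Y$. Suppose, for contradiction, that $\|W-\bw\|\le a^2S$ for all time. Write $\tilde\omega=\omega-\omega_*=\sigma+\zeta+k$, where $k=h-h_*$. Expanding the conserved quantities $\int F_{\tau'}(\omega)$, $\tau'\in\cV$, about $\omega_*$ gives
\begin{equation}\label{eq:zeta}
\|\zeta\|\lesssim\|k\|+\|\sigma\|^2+\eps^2 .
\end{equation}
Subtract from $E$ twice the Casimir of a primitive of $f$. Since $\int k\,\cA h_*=\int f(\omega_*)\tilde\omega$, we find that
\[
E(k)-2\int\!\!\int_0^1(1-\lambda)f'(\omega_*+\lambda\tilde\omega)\,\tilde\omega^2\,d\lambda
\]
is conserved. Its initial value is at most $-ca\eta^2\eps^2$.

At a point where $f_0'(\omega_*+\lambda\tilde\omega)\ne0$, we have $r^2\lesssim\delta^2+Sr^{1/2}+|\zeta+k|$. So either $r\lesssim\delta$, or $|\sigma|\lesssim r^2\lesssim|\zeta+k|$. The contribution of $f_0$ to the subtracted term is therefore at most
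\[
Ca\big(\eta^2s^2+\delta^{7/2}s'^2+\|\zeta+k\|^2\big).
\]
By \eqref{eq:F}, the contribution of $f-f_0$ is $-2\eps s'^2+o(\eps)\|\sigma\|^2+o(1)\|\zeta+k\|^2$. We now use \eqref{eq:zeta}, together with $\|\sigma\|^2\le S^2=o(\eps)$ and $\eps=o(\eta^2)$. For small $a$ we obtain
\[
\|k\|^2+\eps s'^2+a\eta^2\eps^2\lesssim a\eta^2s^2 .
\]
By continuity and \eqref{eq:zeta}, at all times
\begin{equation}\label{eq:cone}
s\gtrsim\eps,\qquad|s'|\lesssim\delta^{-1/8}s,\qquad\|k\|+\|\zeta\|\lesssim a^{1/2}\eta s .
\end{equation}

\textbf{Step 3: a monotone quantity.} Up to a constant, $G=f(\omega_*)+g$, where $g=\cA k+\gamma'x_3$ for some number $\gamma'$. For a time-independent $\varphi$, \eqref{eq:frame} gives
\begin{equation}\label{eq:virial}
\frac d{dt}\int\omega\varphi=\int\tilde\omega\{f(\omega_*),\varphi\}-\int g\{\omega_*+\sigma+\zeta,\varphi\}+\int k\{\Delta^{-1}k+\gamma'x_3,\varphi\}.
\end{equation}
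The choice $\varphi=Z$ gives $|\gamma'|+\|g\|\lesssim\|k\|+\eps\|\sigma+\zeta\|\lesssim a^{1/2}\eta s$.

Next take $\varphi=\kappa^{-1}\ell(\xi_*)\chi(r/(a\delta))\arg u+\phi_1$, with $\phi_1$ as in the proof of Lemma \ref{lem:drift}. The estimates after \eqref{eq:arg} give
\[
\|\{\bw,\varphi\}-Y\|\lesssim a\eta,\qquad\|\nabla\varphi\|\lesssim(a\delta)^{-1/4},\qquad\|\nabla\varphi\|_\infty\lesssim(a\delta)^{-1}.
\]
Together with \eqref{eq:steady}, \eqref{eq:fY} and \eqref{eq:cone}, they imply
\[
\|\{\omega_*,\varphi\}-Y\|+\|\{\sigma+\zeta,\varphi\}\|\lesssim a\eta,\qquad\|f'(\omega_*)\tilde\omega\|\lesssim a\eta s .
\]
So the first term of \eqref{eq:virial} is $s\int f'(\omega_*)Y^2+O(a^{3/2}\eta^2s)$. The second is $O(a^{3/2}\eta^2s)$, because $g\perp Y$. The third is $O(\eta^2s^2/\delta)=o(\eta^2s)$.

For small $a$ we conclude that $\frac d{dt}\int\omega\varphi\gtrsim a\eta^2\eps$ at all times, which is impossible. Hence $\mm(C\eps)\gtrsim a^2S$. Since $a$ is fixed, this is the lower bound $\eps^{6/11}$.

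\subsubsection{Extremal mirrors over long times}
Finally, suppose that every mirror is extremal. Let $x_*$ be one of the two points over $\xi_*$, and say that it is a maximum. Let $\chi\ge0$ be a bump function of $\bw$, supported in a small neighbourhood of $x_*$ and equal to $1$ near $x_*$. Let $F_0$ be smooth and nondecreasing, with $F_0'$ compactly supported and $F_0'(\lambda_*)>0$. We choose it to vanish near the values taken by $\bw$ on $\operatorname{supp}\nabla\chi$. By \eqref{eq:slice}, and by parity in $x_1$ in Case II,
\[
I:=\int\chi F_0(\omega)=\text{const}+cs+O(\eps),\qquad c=\int\chi F_0'(\bw)Y\ne0 .
\]
By \eqref{eq:frame}, $\dot I=\int F_0(\omega)\{\Psi,\chi\}$, where $\Psi=G-\omega/6=-W/6+\Delta^{-1}h+\gamma x_3$. The integrand vanishes unless $|h|\gtrsim1$, which happens on a set of area $O(\eps^2)$. Since $\{\bw,\chi\}=0$, we have $\|\{\Psi,\chi\}\|_q\le C_q(\|\sigma\|+\eps)$ for every $q<\infty$. Hence $|\dot I|\le C_\vartheta\eps^\vartheta(\|\sigma\|+\eps)$ for every $\vartheta<2$.

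The same argument applies to $s'$. Gronwall's inequality then gives $\|\sigma\|\le C_\vartheta\eps$ for $t\le\eps^{-\vartheta}$. This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Remarks and open problems}
Two gaps remain. If all the mirrors are extremal, the last argument shows that $\|\sigma\|$ can greatly exceed $\eps$ only if fluid crosses the streamlines around the twin vortices of the wave. We do not know whether this happens after times of order $\eps^{-2}$. For the zonal wave with $|\Omega|=2|A|$, Lipschitz stability fails, but we do not know whether the loss is only logarithmic.

It would also be interesting to carry the lower bounds over to flat tori, where they could test the exponents of \cite{Elgindi,WWZ}.

\end{document}
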